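\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=2.6cm]{geometry}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=3pt}

\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\Kb}{\mathsf{K}^{\mathrm{b}}}
\newcommand{\Abar}{\overline{A}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\dual}{D}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
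\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\modf}{mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title{Cluster tilting objects and $\tau_d$-tilting pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$(d+2)$-angulated category, $d$-representation finite algebra, maximal $\tau_d$-rigid pair, Oppermann--Thomas cluster tilting object, phantom, silting complex}
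\subjclass[2020]{16G10, 16E35, 18G80}

\begin{abstract}
Let $T$ be an Oppermann--Thomas cluster tilting object of a $2d$-Calabi--Yau $(d+2)$-angulated category $\cT$, and let $\Gamma$ be its endomorphism algebra. Jacobsen and J\o rgensen matched the maximal $\tau_d$-rigid pairs over $\Gamma$ with a class of objects of $\cT$ which is in general larger than the class of cluster tilting objects.

\medskip
\noindent
We find the pairs which correspond to the cluster tilting objects themselves, and show that they are the pairs which give silting complexes. This extends the bijections of Adachi, Iyama, and Reiten to every $d$. We also show that these pairs cannot be recognised by counting: for each sufficiently large $d$, there is a maximal $\tau_d$-rigid pair with $|\Gamma|$ summands which is not one of them.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Adachi, Iyama, and Reiten showed that the cluster tilting objects of a $2$-Calabi--Yau triangulated category are in bijection with the support $\tau$-tilting pairs, and with the two-term silting complexes, over the endomorphism algebra of any one of them, see \cite[thms.\ 3.2 and 4.1]{AIR}. In each of the three settings, the relevant objects are the rigid ones which have the right number of summands.

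This paper determines what becomes of these statements in $(d+2)$-angulated categories. The bijections survive, but the description by the number of summands does not.

Let $k$ be an algebraically closed field and $d \geqslant 1$ an integer. Let $\cT$ be a $2d$-Calabi--Yau $(d+2)$-angulated category in the sense of \cite{GKO} and \cite{OT}, assumed to be $k$-linear and $\Hom$-finite with split idempotents. Write $\Ext^d_{\cT}(X,Y) = \cT(X,\Sigma^d Y)$, and let $|X|$ be the number of isomorphism classes of indecomposable summands of an object $X$.

\begin{Definition}[{\cite[def.\ 5.3]{OT}, \cite[def.\ 0.2]{JJ2}}]
An object $X \in \cT$ is {\em $d$-rigid} if $\Ext^d_{\cT}(X,X) = 0$. A $d$-rigid object $X$ is called
\begin{enumerate}
\item {\em $d$-self-perpendicular} if $\Ext^d_{\cT}(X,Y) = 0$ implies $Y \in \add X$,
\item {\em Oppermann--Thomas cluster tilting} if each $Y \in \cT$ lies in a $(d+2)$-angle $X_d \to \cdots \to X_0 \to Y \to \Sigma^d X_d$ with all $X_i \in \add X$.
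\end{enumerate}
\end{Definition}

{\bf $\tau_d$-tilting pairs and silting complexes. } Let $A$ be a finite dimensional algebra and $\tau_d = \tau\Omega^{d-1}$. A {\em pair} $(M,P)$ consists of $M \in \modf A$ and $P \in \proj A$. Tilting modules may have any finite projective dimension, as in \cite{Miy}.

\begin{Definition}
A pair $(M,P)$ is {\em $\tau_d$-rigid} if $\Ext^i_A(M,M) = 0$ for $0<i<d$ and $\Hom_A(M,\tau_d M) = \Hom_A(P,M) = 0$. It is a {\em $\tau_d$-tilting pair} if, in addition, $M$ is a tilting module over $\Abar = A/\ann M$ and $|M|+|P| = |A|$.
\end{Definition}

If $\cdots \to P_1 \to P_0$ is the minimal projective resolution of $M$, then set
\[
  S(M,P) = (P_d \to \cdots \to P_0) \oplus P[d] \in \Kb(\proj A).
\]
An object $S$ of a triangulated category is {\em presilting} if $\Hom(S,S[i]) = 0$ for $i>0$, and {\em silting} if moreover $\thick S$ is the whole category. Our first result holds for every $A$.

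\begin{ThmA}
The following are equivalent for a $\tau_d$-rigid pair $(M,P)$.
\begin{enumerate}
\item $(M,P)$ is a $\tau_d$-tilting pair.
\item There is an exact sequence $0 \to \Abar \to M^0 \to \cdots \to M^d \to 0$ with all $M^j \in \add M$, and each $Q \in \proj A$ with $\Hom_A(Q,M) = 0$ is in $\add P$.
\item $S(M,P)$ is silting.
\end{enumerate}
\end{ThmA}

For $P=0$, condition (iii) is the definition of a $\tau_d$-tilting module used by Mart\'{\i}nez and Mendoza. They obtain (iii)$\Rightarrow$(i) under an extra rigidity hypothesis over $\Abar$, and the converse for $d \leqslant 2$, leaving general $d$ as a conjecture, see \cite[sec.\ 1]{MM}. August et al.\ prove (i) and (iii), by separate arguments, for the pairs which arise from functorially finite $d$-torsion classes, see \cite[thms.\ 1.1--1.3]{AHJKPT}.

{\bf Cluster tilting objects. } Fix an Oppermann--Thomas cluster tilting object $T \in \cT$ and set $\Gamma = \End_{\cT}(T)$ and $F = \cT(T,-)$. Each $X \in \cT$ has the form $X' \oplus \Sigma^d T'$, where $T' \in \add T$ and $X'$ has no non-zero summand in $\add \Sigma^d T$. Set $\Delta(X) = (FX',FT')$. Our starting point is the following result of Jacobsen and J\o rgensen.

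\begin{Theorem}[{\cite[thm.\ 0.6]{JJ1}, \cite[thm.\ 1.1, lem.\ 3.2, thm.\ 3.5]{JJ2}}]
\label{thm:JJ}
\leavevmode
\begin{enumerate}
\item $F$ induces an equivalence from $\cT/\add \Sigma^d T$ to a $d$-cluster tilting subcategory $\cD$ of $\modf \Gamma$. In particular, $\Ext^i_\Gamma(\cD,\cD) = 0$ for $0<i<d$.
\item $\Delta$ is a bijection, up to isomorphism, from the objects of $\cT$ to the pairs in $\cD$, that is, the pairs $(M,P)$ with $M \in \cD$. The $d$-rigid objects correspond to the $\tau_d$-rigid pairs, and the $d$-self-perpendicular objects to the maximal $\tau_d$-rigid pairs.
\item Oppermann--Thomas cluster tilting objects are $d$-self-perpendicular.
\end{enumerate}
\end{Theorem}

Here a $\tau_d$-rigid pair $(M,P)$ in $\cD$ is {\em maximal} if $\add M$ contains each $N \in \cD$ for which $\Hom_\Gamma(M,\tau_d N)$, $\Hom_\Gamma(N,\tau_d M)$, and $\Hom_\Gamma(P,N)$ vanish, and $\add P$ contains each projective $Q$ with $\Hom_\Gamma(Q,M) = 0$.

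If all indecomposables of $\cT$ are $d$-rigid, then the maximal $\tau_d$-rigid pairs correspond to the maximal $d$-rigid objects by \cite[thm.\ B]{JJ2}. Zhou and Zhu \cite{ZZ} gave versions of this bijection without the rigidity and Calabi--Yau assumptions. (Their ``support $\tau_d$-tilting pairs'' include all maximal $\tau_d$-rigid pairs, so differ from our $\tau_d$-tilting pairs.) For $d \geqslant 2$, these results do not single out the cluster tilting objects. Our second result does, and it needs neither a rigidity assumption nor an enhancement of $\cT$.

\begin{ThmB}
The maps $\Delta$ and $S$ induce bijections between the isomorphism classes of
\begin{enumerate}
\item Oppermann--Thomas cluster tilting objects in $\cT$,
\item $\tau_d$-tilting pairs in $\cD$,
\item silting complexes $S_d \to \cdots \to S_0$ in $\Kb(\proj \Gamma)$ with $H_0 \in \cD$ and $H_i = 0$ for $0<i<d$.
\end{enumerate}
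\end{ThmB}

See \cite{OT} and \cite{GW} for related results in type $A$, and \cite{ZZZ} for a silting correspondence in algebraic triangulated categories.

{\bf The number of summands. } It is tempting to replace ``$\tau_d$-tilting pair'' in Theorem B by ``maximal $\tau_d$-rigid pair with $|\Gamma|$ summands''. Counting does suffice for $d=1$ by \cite{AIR}, and in the higher cluster categories of type $A$ by \cite{OT}. It also detects silting complexes over truncated linear Nakayama algebras, see \cite[thms.\ 1 and 3]{RV}. Maximal $\tau_d$-rigid pairs with $|\Gamma|$ summands are compared with silting complexes in \cite[sec.\ 1]{AHJKPT}. Our third result shows that the two notions differ, even in the categories $\cO_\Lambda$ of Oppermann and Thomas.

\begin{ThmC}
Let $k = \mathbb{C}$. For each sufficiently large $d$, there is a $d$-representation finite algebra $\Lambda$ of global dimension $d$ whose $(d+2)$-angulated cluster category $\cO_\Lambda$ has a $d$-self-perpendicular object $X$ with $|X| = |\Lambda|$ which is not Oppermann--Thomas cluster tilting.

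For $T = \Lambda$ we have $\Gamma = \Lambda$, and $\Delta(X) = (M,P)$ is a maximal $\tau_d$-rigid pair with $|M|+|P| = |\Lambda|$ for which $S(M,P)$ is not silting.
\end{ThmC}

The source of the example is Krah's phantom \cite{Krah}. Kalck \cite{Kalck} observed that it yields a presilting complex of full rank which is not silting, and Chang and Tang \cite{CT} turned this complex into a module. Those examples involve no $d$-cluster tilting subcategory, and our task is to move the phenomenon into one. The resulting $d$ is large. We do not know what happens for small $d \geqslant 2$, nor whether a $\tau_d$-rigid pair with $|\Gamma|$ summands is always maximal.

Section \ref{sec:A} contains the proof of Theorem A. Section \ref{sec:homotopy} establishes a lemma on complexes in $\cT$, which is used in Section \ref{sec:B} to prove Theorem B. Section \ref{sec:fCY} constructs a tilting module, from which Section \ref{sec:example} builds the example of Theorem C.

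\begin{Setup}
The symbols $\cT$, $T$, $\Gamma$, $F$, $\cD$, $\Delta$ keep the meanings given above. Algebras are finite dimensional, modules are finitely generated right modules, and $\dual = \Hom_k(-,k)$. Complexes are indexed homologically, so $P[d]$ lies in degree $d$. A functor is applied to a complex term by term. If the functor is contravariant, then the result is indexed cohomologically.
\end{Setup}

\section{Proof of Theorem A}
\label{sec:A}

The first lemma is standard dimension shifting.

\begin{Lemma}
\label{lem:shift}
Let $Z, N_0, \ldots, N_{d+1}$ be modules.
\begin{enumerate}
\item If $N_{d+1} \to \cdots \to N_0 \to 0$ is exact and $\Ext^i(N_j,Z) = 0$ for $0<i<d$ and all $j$, then $0 \to \Hom(N_0,Z) \to \cdots \to \Hom(N_{d+1},Z)$ is exact.
\item If $0 \to N_{d+1} \to \cdots \to N_0$ is exact and $\Ext^i(Z,N_j) = 0$ for $0<i<d$ and all $j$, then $0 \to \Hom(Z,N_{d+1}) \to \cdots \to \Hom(Z,N_0)$ is exact.
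\end{enumerate}
\end{Lemma}

\begin{Remark}
\label{rmk:presilting}
A complex of projectives in degrees $0,\ldots,d$ with $H_i = 0$ for $0<i<d$ is homotopy equivalent to $S = S(M,P)$ for a pair $(M,P)$, unique up to isomorphism. There is a triangle $H_d(S)[d] \to S \to M \to H_d(S)[d+1]$. So if $C$ is a complex of projectives in degrees $0,\ldots,d$, then
\[
  \Hom(C,S[i]) \to \Hom(C,M[i])
\]
is surjective for $i=0$ and bijective for $i>0$. For $C=S$, the target is $\Ext^i_A(M,M)$ if $0<i<d$. If $i=d$, then it is $\dual\Hom_A(M,\tau_d M) \oplus \Hom_A(P,M)$, and contains $\Ext^d_A(M,M)$. Hence $S$ is presilting if and only if $(M,P)$ is $\tau_d$-rigid, and then $\Ext^i_A(M,M) = 0$ for $1 \leqslant i \leqslant d$. Compare \cite[sec.\ 3]{MM}.
\end{Remark}

\begin{Lemma}
\label{lem:coresolution}
Let $(M,P)$ be a $\tau_d$-rigid pair satisfying condition (ii) of Theorem A, and set $E = \End_A(M)$.
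\begin{enumerate}
\item The sequence $0 \to \Hom_A(M^d,M) \to \cdots \to \Hom_A(M^0,M) \to M \to 0$ is exact, so is a projective resolution of the left $E$-module $M$.
\item Suppose $\Ext^i_A(M,N) = 0$ for $0<i<d$. Then $\Tor^E_i(\Hom_A(M,N),M) = 0$ for $i>0$, and evaluation identifies $\Hom_A(M,N) \otimes_E M$ with the image $tN$ of $\Hom_A(M^0,N) \to \Hom_A(A,N) = N$.
\item Let $Q_r \to \cdots \to Q_0$ be radical morphisms in $\proj A$. If the induced sequence $0 \to \Hom_A(Q_0,M) \to \cdots \to \Hom_A(Q_r,M) \to 0$ is exact, then each $Q_i$ is in $\add P$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i): For $1 \leqslant j \leqslant d$, let $K^j$ be the image of $M^{j-1} \to M^j$, so $K^d = M^d$. There are injections $\Ext^1_A(K^j,M) \to \Ext^2_A(K^{j+1},M) \to \cdots \to \Ext^{d-j+1}_A(M^d,M) = 0$, which gives the claim.

(ii): Tensoring the resolution in (i) with $\Hom_A(M,N)$ gives the complex $\Hom_A(M^\bullet,N)$. Now apply Lemma \ref{lem:shift}(i) to $A \to M^0 \to \cdots \to M^d \to 0$.

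(iii): Since $\Abar$ embeds into $M^0$, the sequence $\Hom_A(Q_\bullet,\Abar)$ is a complex. It has a finite coresolution by the acyclic complexes $\Hom_A(Q_\bullet,M^j)$, so it is acyclic. It is a bounded complex of projective left $\Abar$-modules with radical differentials, so it is zero. Thus $Q_i \otimes_A \Abar = 0$, whence $\Hom_A(Q_i,M) = 0$ and $Q_i \in \add P$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Note that $|\Abar|$ is the number of indecomposable projectives $Q$ with $\Hom_A(Q,M) \neq 0$. If $M$ is a tilting $\Abar$-module, then $|M| = |\Abar|$, so the conditions on $P$ in (i) and (ii) are equivalent. Write $S = S(M,P)$ and $S' = S(M,0)$.

(i)$\Rightarrow$(ii): As $M$ is a tilting $\Abar$-module, $\dual\Abar$ has a resolution by modules in $\add M$. The bounded complex $\Hom_A(S',M)$ has no cohomology in positive degrees. By dimension shifting, neither has $\Hom_A(S',\dual\Abar) = \dual(S' \otimes_A \Abar)$. So $S' \otimes_A \Abar$ is a projective resolution of $M$ over $\Abar$. Hence the tilting module $M$ has projective dimension at most $d$, and $\Abar$ has an $\add M$-coresolution of length $d$.

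(ii)$\Rightarrow$(i): Applying $\Hom_E(-,M)$ to the resolution in Lemma \ref{lem:coresolution}(i) returns $M^0 \to \cdots \to M^d$. So the $E$-module $M$ has no self-extensions in positive degrees, and its endomorphisms are given by $\Abar$. The exact sequence
\[
  0 \to E \to \Hom_A(P_0,M) \to \cdots \to \Hom_A(P_d,M) \to 0
\]
shows that $M$ is a tilting $E$-module. A tilting module is also a tilting module over its endomorphism algebra by \cite[thm.\ 1.5]{Miy}, so $M$ is a tilting $\Abar$-module.

(iii)$\Rightarrow$(ii): We have $\Hom(A,S[i]) = 0$ for $i>0$ and $\Hom(S,A[i]) = 0$ for $i>d$. Since $S$ is silting, this gives $A \in \add S[-d] * \cdots * \add S$, see \cite[sec.\ 2]{AI}. So there are triangles
\[
  C^j \to S^j \to C^{j+1} \to C^j[1] \qquad (0 \leqslant j < d)
\]
with $C^0 = A$ and $S^j, C^d \in \add S$, where $A \to S^0$ is a left $\add S$-approximation. Ascending induction on $j$ gives $H_r(C^j) = 0$ for $r<0$, and descending induction gives $H_r(C^j) = 0$ for $0<r<j$. Hence
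\[
  A \to H_0(S^0) \to \cdots \to H_0(S^{d-1}) \to H_0(C^d) \to 0
\]
is exact. The first map is a left $\add M$-approximation, so its kernel is $\ann M$.

If $Q$ is projective with $\Hom_A(Q,M) = 0$, then $S \oplus Q[d]$ is silting. So $Q[d] \in \add S$ by \cite[thm.\ 2.18]{AI}, and $Q \in \add P$.

(ii)$\Rightarrow$(iii): We must show $A \in \thick S$. Set $\cY = \add(S' \oplus A[d])$ and $C^0 = A$, and construct triangles
\[
  C^j \xrightarrow{f^j} Y^j \xrightarrow{g^j} C^{j+1} \to C^j[1] \qquad (0 \leqslant j < d)
\]
where $f^j$ is a minimal left $\cY$-approximation. Then $g^j$ is radical. If $C^j$ lies in degrees $0,\ldots,d$, then $A[d] \in \cY$ implies $\Hom(C^{j+1},A[d+1]) = 0$. So up to homotopy, all $C^j$ lie in degrees $0,\ldots,d$.

By Remark \ref{rmk:presilting}, the map $H_0(f^j)$ is a left $\add M$-approximation, and its cokernel is $H_0(C^{j+1})$. By Lemma \ref{lem:coresolution}(i), the map $A \to M^0$ and the inclusions $K^j \to M^j$ are also left $\add M$-approximations. By induction, for $j \geqslant 1$ the module $H_0(C^j)$ agrees with $K^j$ up to summands in $\add M$, and $H_0(f^j)$ is injective. In particular $H_0(C^d) \in \add M$.

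For $0<r<d$, the module $H_r(C^{j+1})$ embeds into the kernel of $H_{r-1}(f^j)$. By induction, $H_r(C^j) = 0$ for $0<r<j$. Consequently $C^d \in \cY$, and we set $Y^d = C^d$ and $f^d = \mathrm{id}$.

Write $Y^j = S^j \oplus Q^j[d]$ with $S^j \in \add S'$ and $Q^j \in \proj A$. Then $\Hom(Y^j,M[i])$ is zero for $0<i<d$, and equals $\Hom_A(Q^j,M)$ for $i=d$. The map $\Hom(f^j,M)$ is surjective. By induction on $j$, we get $\Hom(C^j,M[i]) = 0$ for $0<i<d$, and short exact sequences
\[
  0 \to \Hom(C^{j+1},M[d]) \to \Hom(Y^j,M[d]) \to \Hom(C^j,M[d]) \to 0.
\]
Since $\Hom(C^0,M[d]) = 0$, they splice to an exact sequence
\[
  0 \to \Hom_A(Q^d,M) \to \cdots \to \Hom_A(Q^0,M) \to 0.
\]
Its maps are induced by components of the radical morphisms $f^{j+1}g^j$. Lemma \ref{lem:coresolution}(iii) gives $Q^j \in \add P$. So all $Y^j$ are in $\add S$, and $A \in \thick S$.
\end{proof}

\section{A homotopy lemma for complexes in $\cT$}
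\label{sec:homotopy}

We do not assume that $\cT$ sits inside a triangulated category. Lemma \ref{lem:homotopy} makes up for this.

Let $\EE(Y,Z) \subseteq \Ext^d_{\cT}(Y,Z)$ consist of the morphisms which factor through $\add \Sigma^d T$. By \cite[lems.\ 2.4 and 2.5]{JJ2} and Theorem \ref{thm:JJ}(i), there are a natural isomorphism and a natural short exact sequence
\begin{gather}
\label{equ:E1}
  \EE(Y,Z) \cong \dual\Hom_\Gamma(FZ,F\Sigma^d Y), \\
\label{equ:E2}
  0 \to \EE(Y,Z) \to \Ext^d_{\cT}(Y,Z) \to \dual\EE(Z,Y) \to 0.
\end{gather}
We will use that $\Hom$ functors turn $(d+2)$-angles into long exact sequences, see \cite[prop.\ 2.5]{GKO}, and that $F$ preserves radical morphisms, by Theorem \ref{thm:JJ}(i).

\begin{Lemma}
\label{lem:angle}
Let $W_{d+1} \to \cdots \to W_0 \xrightarrow{w} \Sigma^d W_{d+1}$ be a $(d+2)$-angle with $FW_1 \to FW_0$ surjective. Let $W$ be the complex $W_{d+1} \to \cdots \to W_0$, and let $Z \in \cT$.
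\begin{enumerate}
\item $\Hom_\Gamma(FW,FZ)$ has cohomology only in degree $d+1$.
\item $\EE(W,Z)$ has cohomology only in degree $0$.
\item If $H^0\EE(W,Z) = 0$, then $\Hom_\Gamma(FW,FZ)$ is acyclic.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $Fw = 0$, so there are exact sequences
\[
  FW_{d+1} \to \cdots \to FW_0 \to 0, \qquad 0 \to F\Sigma^d W_{d+1} \to \cdots \to F\Sigma^d W_0.
\]
Parts (i) and (ii) follow from Lemma \ref{lem:shift} and \eqref{equ:E1}.

(iii): Let $g : W_{d+1} \to Z$ be given. Since $Fw=0$, the morphism $\Sigma^d(g)w$ is in $\EE(W_0,Z)$. It vanishes on $W_1$, so it is zero by assumption. Hence $g$ factors through $W_{d+1} \to W_d$. As $F$ is full, the cohomology in degree $d+1$ vanishes.
\end{proof}

\begin{Lemma}
\label{lem:homotopy}
Let $X \in \cT$. Let $R$ be a complex over $\cT$ in degrees $0,\ldots,d-1$ such that $\EE(R,X)$ is acyclic. Let $C$ be an acyclic complex of modules in $\cD$ with $C_i \in \add FX$ for $i>d$. Then each chain map $FR \to C$ is null-homotopic.
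\end{Lemma}

\begin{proof}
We use induction on the least $b \geqslant 0$ such that $H^i\EE(R,Z) = 0$ for all $i \geqslant b$ and $Z \in \cT$.

Let $b=0$. We may assume that $R$ has radical differentials. By \eqref{equ:E1}, the complex $\Hom_\Gamma(N,F\Sigma^d R)$ is acyclic for each $N \in \cD$. So $F\Sigma^d R$ is contractible, hence zero, and the terms of $R$ are in $\add T$. Then $FR$ is a bounded complex of projectives, and the claim holds because $C$ is acyclic.

Let $b>0$. Pick a right $\add T$-approximation $T_0 \to R_0$, view it as a chain map $T_0 \to R$, and let $V$ be the mapping cone. Then $V_0 = R_0$, $V_1 = R_1 \oplus T_0$, and $V_i = R_i$ otherwise. We have $\EE(V,Z) = \EE(R,Z)$ because $\EE(T_0,-) = 0$.

Complete $V_1 \to V_0$ to a $(d+2)$-angle with $W_1 = V_1$ and $W_0 = V_0$. Lemma \ref{lem:angle} applies to it. Each morphism of the angle is a weak kernel of the next, so the identity in degrees $0$ and $1$ extends to a chain map $V \to W$. After cancelling the two identities, its cone lies in degrees $2,\ldots,d+1$. This gives a triangle
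\[
  R'[1] \to V \to W \to R'[2]
\]
in $\Kb(\cT)$ with $R'$ in degrees $0,\ldots,d-1$. By Lemma \ref{lem:angle}(ii), we have $H^i\EE(R',Z) \cong H^{i+1}\EE(R,Z)$ for $i \geqslant 0$. So the induction hypothesis applies to $R'$.

Now consider a morphism $FR \to C$ in the homotopy category. It vanishes on the projective module $FT_0$, so it factors through a morphism $FV \to C$. The latter vanishes on $FR'[1]$, by the induction hypothesis for $R'$ and $C[-1]$. So it factors through a morphism $FW \to C$.

Finally, $H^0\EE(W,X) = H^0\EE(R,X) = 0$. Parts (i) and (iii) of Lemma \ref{lem:angle} therefore give $H^i\Hom_\Gamma(FW,C_i) = 0$ for every $i$. Hence a null-homotopy of $FW \to C$ can be constructed by descending induction from degree $d+1$.
\end{proof}

\section{Proof of Theorem B}
\label{sec:B}

In Lemmas \ref{lem:detect} and \ref{lem:T} and Proposition \ref{pro:OT}, we assume that $X \in \cT$ is such that $\Delta(X) = (M,P)$ is a $\tau_d$-tilting pair. Then $FX \cong M$, and $X$ is $d$-rigid by Theorem \ref{thm:JJ}(ii). Fix an exact sequence $\Gamma \to M^0 \to \cdots \to M^d \to 0$ as provided by Theorem A(ii).

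We use three elementary facts.
\begin{itemize}[label=\textendash]
\item When a morphism is completed to a $(d+2)$-angle, the morphisms between the $d$ new objects can be chosen radical, by discarding trivial summands.
\item If a complex of modules has radical differentials and its identity factors up to homotopy through a complex over $\add M$, then its terms are in $\add M$. Indeed, a chain map homotopic to the identity is then invertible.
\item For a complex $R$ over $\cT$, the complexes $\Ext^d_{\cT}(X,R)$ and $\Ext^d_{\cT}(R,X)$ are $k$-dual, by the Calabi--Yau property.
\end{itemize}

\begin{Lemma}
\label{lem:detect}
Let $R$ be a bounded complex over $\cT$ with radical differentials. If $\Ext^d_{\cT}(R,X)$ is acyclic and all $FR_i$ are in $\add M$, then all $R_i$ are in $\add X$.
\end{Lemma}

\begin{proof}
By Theorem \ref{thm:JJ}(i), we can write $R_i = X_i \oplus \Sigma^d T_i$ with $X_i \in \add X$ and $T_i \in \add T$. Then $\Ext^d_{\cT}(R_i,X) \cong \cT(T_i,X) \cong \Hom_\Gamma(FT_i,M)$, and the differentials are induced by radical morphisms $FT_{i+1} \to FT_i$. Lemma \ref{lem:coresolution}(iii) gives $FT_i \in \add P$, that is, $\Sigma^d T_i \in \add X$.
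\end{proof}

\begin{Lemma}
\label{lem:T}
There is a $(d+2)$-angle $T \to X^0 \to \cdots \to X^d \to \Sigma^d T$ with all $X^j \in \add X$, whose first morphism is sent by $F$ to $\Gamma \to M^0$.
\end{Lemma}

\begin{proof}
Lift $\Gamma \to M^0$ to $T \to X^0$ with $X^0 \in \add X$. This is a left $\add X$-approximation by Lemma \ref{lem:coresolution}(i), since $F$ is full and $\cT(T,X) \cong \Hom_\Gamma(\Gamma,M)$. Complete it to a $(d+2)$-angle in which $R = (X^1 \to \cdots \to X^d)$ has radical differentials. The approximation property and $\Ext^d_{\cT}(X^0,X) = 0$ show that $\Ext^d_{\cT}(R,X)$ is acyclic.

The sequence $\Gamma \to M^0 \to FX^1 \to \cdots \to FX^d \to 0$ is exact. Let $K$ be the cokernel of $\Gamma \to M^0$. By Lemma \ref{lem:shift}(i), both $FR$ and $M^1 \to \cdots \to M^d$ give projective resolutions of the functor $\Hom_\Gamma(K,-)$ on $\cD$. So they are homotopy equivalent, and $FX^j \in \add M$. Now apply Lemma \ref{lem:detect}.
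\end{proof}

\begin{Proposition}
\label{pro:OT}
$X$ is Oppermann--Thomas cluster tilting.
\end{Proposition}

\begin{proof}
Given $Y \in \cT$, complete a right $\add X$-approximation $X_0 \to Y$ to a $(d+2)$-angle
\[
  R_{d-1} \to \cdots \to R_0 \to X_0 \to Y \to \Sigma^d R_{d-1}
\]
in which $R = (R_{d-1} \to \cdots \to R_0)$ has radical differentials. The approximation property and $\Ext^d_{\cT}(X,X_0) = 0$ show that $\Ext^d_{\cT}(X,R)$ is acyclic. By Lemma \ref{lem:detect}, it is enough to prove $FR_i \in \add M$.

{\em Step 1: There is a quasi-isomorphism $M_\bullet \to FR$ with $M_\bullet$ a complex over $\add M$.} For $Z \in \cT$ set $fZ = FZ/tFZ$, with $t$ as in Lemma \ref{lem:coresolution}(ii). This is the cokernel of $\cT(X^0,Z) \to \cT(T,Z)$. So Lemma \ref{lem:T} gives an exact sequence of functors
\[
  0 \to f \to \Ext^d_{\cT}(X^d,-) \to \cdots \to \Ext^d_{\cT}(X^0,-) \to U \to 0,
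\]
where $U$ is defined as the cokernel. Evaluate it on $R$. The $d+1$ middle complexes are acyclic, so $H_i(fR) \cong H_{i+d+1}(UR)$, which is zero for $i \geqslant 0$ for degree reasons. Thus $fR$ is acyclic, and $tFR \to FR$ is a quasi-isomorphism.

A projective resolution of the complex $\Hom_\Gamma(M,FR)$ over $E = \End_\Gamma(M)$ has the form $\Hom_\Gamma(M,M_\bullet)$, with $M_\bullet$ a complex over $\add M$ in non-negative degrees. By Lemma \ref{lem:coresolution}(ii), applying $- \otimes_E M$ gives a quasi-isomorphism $M_\bullet \to tFR$. The same argument shows that each module $tFZ$ has a resolution by modules in $\add M$.

{\em Step 2: $\EE(R,X)$ is acyclic.} Pick a $(d+2)$-angle $T_d \to \cdots \to T_0 \to X \to \Sigma^d T_d$ with $T_i \in \add T$, and set $Q_i = FT_i$. The morphism $X \to \Sigma^d T_d$ is a left $\add \Sigma^d T$-approximation. So the cohomology of $\Hom_\Gamma(Q_\bullet,FZ) \cong \cT(T_\bullet,Z)$ is $\Hom_\Gamma(M,FZ)$ in degree $0$ and $\EE(X,Z)$ in degree $d$, naturally in $Z$, and it is zero elsewhere.

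In particular, $\Hom_\Gamma(Q_\bullet,M)$ has no cohomology in positive degrees. By dimension shifting along an $\add M$-resolution, neither has $\Hom_\Gamma(Q_\bullet,tFZ)$. Moreover, $\Hom_\Gamma(M,tFZ) = \Hom_\Gamma(M,FZ)$. Hence there is an exact sequence of functors
\[
  0 \to \Hom_\Gamma(Q_0,f-) \to \cdots \to \Hom_\Gamma(Q_d,f-) \to \EE(X,-) \to 0.
\]
Since $fR$ is acyclic, so is $\EE(X,R)$. By \eqref{equ:E2}, so is $\EE(R,X)$.

{\em Step 3.} The cone $C$ of $M_\bullet \to FR$ is an acyclic complex of modules in $\cD$ with $C_i \in \add M$ for $i \geqslant d$. By Lemma \ref{lem:homotopy}, the canonical map $FR \to C$ is null-homotopic. So the identity of $FR$ factors up to homotopy through $M_\bullet$, and $FR_i \in \add M$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $X$ be Oppermann--Thomas cluster tilting. By Theorem \ref{thm:JJ}, the pair $(M,P) = \Delta(X)$ is maximal $\tau_d$-rigid, so it satisfies the condition on $P$ in Theorem A(ii). Rotating the $(d+2)$-angle for $Y = \Sigma^d T$ gives a $(d+2)$-angle $T \to X_d \to \cdots \to X_0 \to \Sigma^d T$ with $X_i \in \add X$. Its first morphism is a left $\add X$-approximation because $X$ is $d$-rigid. So
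\[
  \Gamma \to FX_d \to \cdots \to FX_0 \to 0
\]
is exact and begins with a left $\add M$-approximation, whose kernel is $\ann M$. By Theorem A, the pair $(M,P)$ is $\tau_d$-tilting.

Proposition \ref{pro:OT} is the converse, so Theorem \ref{thm:JJ}(ii) gives the bijection between (i) and (ii). Theorem A and Remark \ref{rmk:presilting} give the bijection between (ii) and (iii).
\end{proof}

\section{A tilting module over a fractionally Calabi--Yau algebra}
\label{sec:fCY}

From now on $k = \mathbb{C}$, all algebras have finite global dimension, and $\otimes = \otimes_k$. We write $\Db(A)$ for $\Db(\modf A)$ and $\nu$ for its Serre functor. In $\Db(A \otimes H)$ we have
\[
  \RHom(U \otimes u,V \otimes v) \cong \RHom(U,V) \otimes \RHom(u,v), \qquad \nu(U \otimes u) \cong \nu U \otimes \nu u.
\]
Let $\cF$ be the class of algebras which are {\em fractionally Calabi--Yau}, meaning that a positive power of $\nu$ is isomorphic to a shift. It contains the path algebras of Dynkin quivers, and is closed under derived equivalences and tensor products, see \cite{HI}. The goal of this section is the following.

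\begin{Proposition}
\label{pro:input}
There are an algebra $A \in \cF$, a projective module $P$, a direct summand $W'$ of a tilting module $W$, and an object $N \neq 0$ of $\Db(A)$, such that
\[
  \Hom_A(P,W') = 0, \qquad |P|+|W'| = |A|, \qquad \RHom(P,N) = \RHom(N,W') = 0.
\]
\end{Proposition}

An {\em exceptional sequence} $(L_1,\ldots,L_r)$ satisfies $\RHom(L_i,L_i) = k$ and $\RHom(L_j,L_i) = 0$ for $j>i$. It is {\em full} if it generates the ambient category. We call a thick subcategory {\em extendable} if it is generated by a subsequence of a full exceptional sequence, and call an object extendable if its thick closure is. An algebra is {\em directed} if its indecomposable projectives can be ordered into an exceptional sequence. Perpendicular categories are taken with respect to $\RHom$.

\begin{Remark}
\label{rmk:exceptional}
We use the following standard facts.
\begin{enumerate}
\item If $\cB$ is generated by an exceptional sequence $(L_1,\ldots,L_r)$, then $\cB$ is admissible, and $\bigoplus L_i[n_i]$ is silting in $\cB$ for $n_1 \ll \cdots \ll n_r$. Each silting object $S$ of $\cB$ has $|S| = r$, see \cite[thm.\ 2.27]{AI}.
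\item By mutation, a subsequence of a full exceptional sequence can be moved to either end. So if $\cC$ is extendable, then so are $\cC^\perp$, ${}^\perp\cC$, and each subcategory which is extendable in $\cC$.
\item If $\cC \subseteq \Db(A)$ is extendable and $S_0$ is silting in $\cC$, then there is a silting object $S_0 \oplus S_1$ of $\Db(A)$ with $\thick S_1 = {}^\perp\cC$. Take for $S_1$ a large positive shift of a silting object of ${}^\perp\cC$.
\item Let $(u_1,\ldots,u_r)$ be a full exceptional sequence in $\Db(H)$. For each $i$, choose a full exceptional sequence in $\Db(A)$ and tensor it with $u_i$. The concatenation is a full exceptional sequence in $\Db(A \otimes H)$.
\end{enumerate}
\end{Remark}

\begin{Theorem}[{\cite[thm.\ 1.1]{Krah}}]
\label{thm:Krah}
Let $\mathbb{S}$ be the blow-up of $\PP^2$ in ten general points. Then $\Db(\coh \mathbb{S})$ has an exceptional sequence of $13$ line bundles which is not full.
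\end{Theorem}

We first place $\mathbb{S}$ inside a fractionally Calabi--Yau category. The algebra $A_1$ below is one of the squid algebras of Lerner and Oppermann \cite[sec.\ 7.4]{LO}. We include the computation of its morphisms because it is needed to identify $B_0$.

\begin{Lemma}
\label{lem:squid}
There are a directed algebra $A_1 \in \cF$ and an idempotent $e \in A_1$ such that $B_0 = eA_1e$ satisfies $|B_0| = 13$ and $\Db(B_0) \simeq \Db(\coh \mathbb{S})$. Each line bundle on $\mathbb{S}$ is extendable.
\end{Lemma}

\begin{proof}
Let $z_1,\ldots,z_{10}$ be the ten points, $E_i$ the exceptional curves, and $\sO_{\mathbb{S}}(t)$ the pullback of $\sO_{\PP^2}(t)$. By Orlov's blow-up formula \cite{Orlov} and a mutation,
\[
  \big( \sO_{\mathbb{S}}(14),\sO_{\mathbb{S}}(15),\sO_{\mathbb{S}}(16),\sO_{E_1},\ldots,\sO_{E_{10}} \big)
\]
is a full exceptional sequence. Twisting it shows that line bundles are extendable. Its direct sum is a tilting object. Pushing forward identifies the endomorphism algebra with
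\[
  B_0 = \End_{\PP^2}\big( \sO(14) \oplus \sO(15) \oplus \sO(16) \oplus \sO_{z_1} \oplus \cdots \oplus \sO_{z_{10}} \big).
\]

Choose two lines through each $z_i$ so that no three of the twenty lines meet in a point. View $\PP^2$ as the plane $T_3 = \cdots = T_{16} = 0$ in $\PP^{16}$, with coordinates $T_0,\ldots,T_{16}$. Let $\ell_1,\ldots,\ell_{14}$ be $T_3,\ldots,T_{16}$. Let $\ell_{15},\ldots,\ell_{34}$ be obtained by adding generic linear forms in $T_3,\ldots,T_{16}$ to the equations of the twenty lines. Any $17$ of the $\ell_j$ are linearly independent.

Let $\XX$ be the Geigle--Lenzing projective space given by these forms, with all weights equal to $2$. That is, the ring
\[
  R = k[T_0,\ldots,T_{16},X_1,\ldots,X_{34}]/(X_j^2-\ell_j)
\]
is graded by the abelian group $\langle c,x_1,\ldots,x_{34} \mid 2x_j = c \rangle$ with $\deg T_i = c$ and $\deg X_j = x_j$, and $\coh\XX$ is the category of finitely generated graded modules modulo those of finite length. By \cite[chs.\ 5 and 6]{HIMO}, the category $\Db(\coh\XX)$ is generated by the twists $\sO(x)$ of $R$, and has Serre functor $(\omega)[16]$ with $\omega = 17c - \sum x_j$. Since $2\omega = 0$, the square of the Serre functor is $[32]$.

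For $J \subseteq \{1,\ldots,34\}$, set $x_J = \sum_{j \in J}x_j$. Let $\sO_J \in \coh\XX$ be given by $R/(X_j \mid j \in J)$, and let $\PP_J \subseteq \PP^{16}$ be the zero set of the $\ell_j$ with $j \in J$. Taking the components with degrees in $\mathbb{Z}c$ is an exact functor $\pi_* : \coh\XX \to \coh\PP^{16}$. Its left adjoint $R \otimes_{k[T]} -$ is exact, so $\RHom(\sO,-) \cong \mathrm{R}\Gamma(\PP^{16},\pi_*-)$. The ring $R$ is free over $k[T]$ on the squarefree monomials in the $X_j$. Hence $\pi_*\sO_{J'}(x_I+tc)$ is $\sO_{\PP_{J'}}(t)$ if $I \cap J' = \emptyset$, and zero otherwise.

Let $|J|,|J'| \leqslant 16$, and resolve $\sO_J$ by the Koszul complex on the $X_j$ with $j \in J$. Then $\RHom(\sO_J(tc),\sO_{J'}(t'c))$ is the hypercohomology of a cube of copies of $\sO_{\PP_{J'}}(t'-t)$, indexed by the subsets $I \subseteq J \setminus J'$, whose edges are $\pm\mathrm{id}$. Therefore
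\[
  \RHom\big( \sO_J(tc),\sO_{J'}(t'c) \big) \cong
  \begin{cases}
    \mathrm{R}\Gamma\big( \PP_{J'},\sO(t'-t) \big) & \text{if } J \subseteq J', \\
    0 & \text{otherwise.}
  \end{cases}
\]
As $\dim \PP_{J'} = 16-|J'|$, the objects $\sO_J(tc)$ with $|J| \leqslant t \leqslant 16$ form an exceptional sequence when ordered by $|J|$ and then by $t$, and all morphisms between them have degree $0$.

This sequence is full. Indeed, the Koszul complex on $17-|J|$ coordinates of $\PP_J$ shows that it generates $\sO_J(tc)$ for all $t$. We have $\sO_J = 0$ for $|J| = 17$. The short exact sequences $0 \to \sO_J(x-x_i) \to \sO_J(x) \to \sO_{J \cup \{i\}}(x) \to 0$ for $i \notin J$ now show, by induction on $|I|$, that it generates $\sO_J(tc-x_I)$ whenever $I \cap J = \emptyset$. For $J = \emptyset$, these are all the $\sO(x)$.

So the direct sum of the sequence is a tilting object, and its endomorphism algebra $A_1$ is directed and in $\cF$. Let $J_0 = \{1,\ldots,14\}$, and let $J_i$ consist of $J_0$ and the indices of the two lines through $z_i$. By the displayed formula, $\pi_*$ identifies the endomorphism algebra of the sum of $\sO_{J_0}(14c)$, $\sO_{J_0}(15c)$, $\sO_{J_0}(16c)$, $\sO_{J_1}(16c),\ldots,\sO_{J_{10}}(16c)$ with $B_0$.
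\end{proof}

Krah's sequence does not generate an extendable subcategory. The next lemma repairs this by enlarging the ambient category.

\begin{Lemma}
\label{lem:merge}
Let $A \in \cF$, and let $(L_1,\ldots,L_r)$ be an exceptional sequence of extendable objects in $\Db(A)$, with $r \geqslant 1$. There are $A' \in \cF$ and a fully faithful triangle functor $\iota : \Db(A) \to \Db(A')$ such that the essential image of $\iota$ and $\thick(\iota L_1,\ldots,\iota L_r)$ are both extendable.
\end{Lemma}

\begin{proof}
A fully faithful functor with extendable image preserves extendability by Remark \ref{rmk:exceptional}(ii). By induction, it is therefore enough to consider extendable subcategories $\cB_1$ and $\cB_2$ with $\cB_1 \subseteq \cB_2^\perp$, and to find such a functor which makes $\thick(\cB_1,\cB_2)$ extendable.

Let $H$ be the path algebra of $\bullet \to \bullet$, with indecomposable projectives $p \subset y$. Then $\RHom(p,y) = k$ and $\RHom(y,p) = 0$. Set $A' = A \otimes H$ and
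\[
  \cK = \thick(\cB_2^\perp \otimes p,\ \cB_2 \otimes y) \subseteq \Db(A').
\]
The functor $\Hom_H(p,-) : \Db(A') \to \Db(A)$ sends $U \otimes p$ and $U \otimes y$ to $U$. It is bijective on the graded morphisms between the given generators of $\cK$. This is clear except for morphisms from $\cB_2 \otimes y$ to $\cB_2^\perp \otimes p$, where both sides vanish. So it restricts to an equivalence $\cK \to \Db(A)$. Let $\iota$ be a quasi-inverse. Its image $\cK$ and the subcategory $\iota\thick(\cB_1,\cB_2) = \thick(\cB_1 \otimes p,\ \cB_2 \otimes y)$ are extendable by Remark \ref{rmk:exceptional}(iv).
\end{proof}

We also need to turn complexes into modules. The idea of regarding them as modules over a larger algebra is used in \cite[thm.\ 3.1]{CT}. The version below leaves a module in degree $0$ unchanged.

For $n \geqslant 1$, let $H_n$ be the algebra whose modules are the complexes of vector spaces in degrees $-n,\ldots,n$. It is derived equivalent to a path algebra of type $A_{2n+1}$, so $H_n \in \cF$. Let $s_i$ be the simple module in degree $i$. For $-n<i \leqslant n$, let $y_i$ be the complex $k \xrightarrow{1} k$ in degrees $i$ and $i-1$. The indecomposable projectives form the exceptional sequence $(s_{-n},y_{-n+1},\ldots,y_n)$.

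An $A \otimes H_n$-module $Z$ is a complex of $A$-modules, and totalisation is a triangle functor $\Tot : \Db(A \otimes H_n) \to \Db(A)$. We call $Z$ {\em good} if $Z_i$ is projective for $i<0$ and injective for $i>0$. An example is
\[
  G = \bigoplus_{i \leqslant 0} A \otimes y_i \ \oplus\ \bigoplus_{i>0} \dual A \otimes y_i.
\]

\begin{Lemma}
\label{lem:good}
\leavevmode
\begin{enumerate}
\item The kernel of $\Tot$ is $\thick G$, and $\rho(U) = U[n] \otimes s_{-n}$ is a fully faithful right adjoint of $\Tot$.
\item Given $S \in \Db(A)$, for all large $n$ there is a good module $Z$ with $\Tot Z \cong S$.
\item If $Z$ is good and $S = \Tot Z$ is presilting, then the module $G \oplus Z$ is presilting and generates $\Tot^{-1}(\thick S)$. If $S$ is silting, then $G \oplus Z$ is a tilting module.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i): The subcategory $\thick G$ is admissible with right perpendicular category $\Db(A) \otimes s_{-n}$. The functor $\Tot$ kills the former and is an equivalence on the latter.

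(ii): Represent $S$ by a bounded complex $Z$ of injectives. For $i$ increasing from the lowest non-zero degree to $-1$, replace $Z_i$ by a projective cover, and replace $Z_{i+1}$ by its pullback along that cover. Each step preserves the quasi-isomorphism class, and the terms of positive degree are unchanged.

(iii): We claim that for good modules $Z'$ and $Z''$, the map
\[
  \Ext^r_{A \otimes H_n}(Z',Z'') \to \Hom_{\Db(A)}\big( \Tot Z',(\Tot Z'')[r] \big)
\]
is surjective for $r=0$ and bijective for $r>0$. By the five lemma, this property is stable under extensions in each variable. So we may assume $Z' = U \otimes s_i$ and $Z'' = V \otimes s_j$, both good.

If $i<j$, then the source is zero. The target is $\Ext_A^{j-i+r}(U,V)$, which is also zero because $U$ is projective or $V$ is injective. If $i=j$, then the map is bijective in all degrees because $\RHom(s_j,s_j) = k$. If $i>j$, then there is a morphism $s_i \to s_j[i-j]$ whose cone is in $\thick(y_{j+1},\ldots,y_i)$. After tensoring with $U$, this cone is killed by $\Tot$ and by $\RHom(-,Z'')$, which reduces us to the case $i=j$.

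The claim shows that $G \oplus Z$ is presilting, and the rest follows from (i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:input}]
{\em Step 1: A module of full rank which does not generate.} View the line bundles $L_1,\ldots,L_{13}$ of Theorem \ref{thm:Krah} as objects of $\Db(B_0)$. Apply Lemma \ref{lem:good} to a presilting sum of shifts of the $L_i$. This gives a presilting module $M$ over $B = B_0 \otimes H_n$ for some $n$.

The category $\thick M$ is generated by the exceptional sequence formed by the $L_i \otimes s_{-n}$ and the $Q \otimes y_j$, with $Q$ an indecomposable projective $B_0$-module. This sequence has length $|B|$ and is not full. So $|M| = |B|$, and there is $N_1 \neq 0$ in $\Db(B)$ with $\RHom(N_1,M) = 0$. Each member of the sequence is extendable by Lemma \ref{lem:squid} and Remark \ref{rmk:exceptional}(iv).

The algebra $B$ is an idempotent subalgebra of the directed algebra $A_1 \otimes H_n \in \cF$, so $\Db(B)$ is an extendable subcategory of $\Db(A_1 \otimes H_n)$. Lemma \ref{lem:merge} now gives $A_2 \in \cF$ and a fully faithful functor $\iota : \Db(B) \to \Db(A_2)$ such that its image $\cC$ and $\thick \iota M$ are extendable.

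{\em Step 2: Making ${}^\perp\cC$ projective.} By Remark \ref{rmk:exceptional}(iii), there is a silting object $\iota B \oplus S_1$ of $\Db(A_2)$ with $\thick S_1 = {}^\perp\cC$. Apply Lemma \ref{lem:good} over $A_2$, with a new $n$, to get a tilting module $G \oplus Z_0 \oplus Z_1$ with $\Tot Z_0 \cong \iota B$ and $\Tot Z_1 \cong S_1$. Let $A_3 \in \cF$ be its endomorphism algebra, and identify $\Db(A_3)$ with $\Db(A_2 \otimes H_n)$. Set
\[
  P_3 = G \oplus Z_1, \qquad M_3 = \rho\iota M, \qquad N_3 = \rho\iota N_1.
\]
By adjunction, $\RHom(A_3,M_3) \cong \RHom(\iota B \oplus S_1,\iota M) \cong M$, so $M_3$ is an $A_3$-module.

The image of $\rho$ is extendable by Remark \ref{rmk:exceptional}(iv), so $\rho\cC$ and $\thick M_3$ are extendable. The projective $A_3$-module $P_3$ generates $\Tot^{-1}({}^\perp\cC) = {}^\perp(\rho\cC)$. Hence $|P_3| = |A_3|-|B| = |A_3|-|M_3|$, and
\[
  \RHom(P_3,M_3) = \RHom(P_3,N_3) = \RHom(N_3,M_3) = 0.
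\]

{\em Step 3: Completing to a tilting module.} By Remark \ref{rmk:exceptional}(iii), there is a silting object $M_3 \oplus S_2$ of $\Db(A_3)$. Apply Lemma \ref{lem:good} over $A_3$, again with a new $n$, and set $A = A_3 \otimes H_n$. The module $W' = M_3 \otimes s_0$ is good, so we get a tilting module $W = G \oplus W' \oplus Z_2$ with $\Tot Z_2 \cong S_2$. Write $H_n = y_0 \oplus y'$ as a module, and note that $\RHom(y',s_0) = 0$. Then
\[
  P = (P_3 \otimes y_0) \oplus (A_3 \otimes y') \quad \text{and} \quad N = N_3 \otimes s_0
\]
have the required properties.
\end{proof}

\section{An example}
\label{sec:example}

This section proves Theorem C. Take $A$, $P$, $W$, $W'$, $N$ from Proposition \ref{pro:input}, with $A$, $P$, and $W$ basic. There are integers $m \geqslant 2$ and $a$ with
\begin{equation}
\label{equ:period}
  \nu^{m+1}A \cong A[a], \qquad \nu^{m+1}W \cong W[a].
\end{equation}
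This is all we will use of the fractional Calabi--Yau property.

{\bf Two auxiliary algebras. } Let $Q$ be an alternating quiver of type $A_{2m+1}$ with vertices $-m,\ldots,m$, and let $p_u$ be the indecomposable projective $kQ$-modules. Choose the orientation so that $\Hom(p_u,p_v) = k$ if $u=v$, or if $u$ is odd and $|u-v| = 1$, while $\Hom(p_u,p_v) = 0$ otherwise. The Auslander--Reiten quiver shows $\tau^{-m}p_u \cong \nu p_{-u}$, so
\[
  \nu^{m+1}p_u \cong p_{-u}[m].
\]

Let $H$ be the algebra whose modules are the complexes of vector spaces in degrees $0,\ldots,m-1$, and let $q$ be its simple projective module. Then $q,\nu q,\ldots,\nu^{m-1}q$ are the indecomposable projectives, $\nu^m q$ is the simple injective, and
\[
  \nu^{m+1}q \cong q[m-1].
\]
It follows that $\RHom(q,\nu^j q) = 0$ unless $j \equiv 0$ or $1$ modulo $m+1$.

Tensoring all of $A$, $P$, $W$, $W'$, $N$ with $kQ$ or with $H$ preserves \eqref{equ:period} and the equations in Proposition \ref{pro:input}, while increasing $a$ by $m$ or by $m-1$. These numbers are coprime, so we can arrange for
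\[
  d = a+2m-1
\]
to be any sufficiently large integer.

{\bf The algebra $\Lambda$. } Set $V_u = A \otimes p_u$ for $u$ odd and $V_u = W \otimes p_u$ for $u$ even. Then $\bigoplus_u V_u$ is a tilting object of $\Db(A \otimes kQ)$. In $\Db(A \otimes kQ \otimes H)$, set
\[
  Y_i^u = \nu^i(V_u \otimes q), \qquad Y_i = \bigoplus_{u=-m}^m Y_i^u \qquad (i \in \mathbb{Z}).
\]
The formulae above and Serre duality give
\begin{equation}
\label{equ:Y}
  Y_{i+m+1}^u \cong Y_i^{-u}[d], \qquad
  \RHom(Y_i^u,Y_j^v) \cong
  \begin{cases}
    \Hom(V_u,V_v) & \text{if } j=i, \\
    \dual\Hom(V_v,V_u) & \text{if } j=i+1, \\
    0 & \text{if } 2 \leqslant j-i \leqslant m.
  \end{cases}
\end{equation}
So $Y_0 \oplus \cdots \oplus Y_{m-1}$ has no self-extensions in non-zero degrees. It generates, because $q,\ldots,\nu^{m-1}q$ generate $\Db(H)$. Let $\Lambda$ be the endomorphism algebra of this tilting object, and identify $\Db(\Lambda)$ with $\Db(A \otimes kQ \otimes H)$. We have $|\Lambda| = m(2m+1)|A|$. The algebra $\Lambda$ is a replicated algebra; the use of these to obtain $d$-representation finite algebras from fractionally Calabi--Yau algebras is due to Chan, Iyama, and Marczinzik \cite{CIM}.

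We have $\dual\Lambda = Y_1 \oplus \cdots \oplus Y_m$. By \eqref{equ:Y}, the largest $r$ with $\Ext^r_\Lambda(\dual\Lambda,\Lambda) \neq 0$ is $d$. Since $\Lambda$ has finite global dimension, this dimension is $d$. The functor $\nu_d = \nu[-d]$ sends $Y_i$ to $Y_{i-m}$, so
\[
  \cU = \add\{\, \nu_d^r\Lambda \mid r \in \mathbb{Z} \,\} = \add\{\, Y_i \mid i \in \mathbb{Z} \,\}
\]
contains $\dual\Lambda$. For an algebra of global dimension at most $d$, this is equivalent to being $d$-representation finite, see \cite[thm.\ 3.1]{IO}.

{\bf The category $\cO_\Lambda$. } By \cite[thms.\ 5.2 and 5.5, def.\ 5.22]{OT}, the orbit category $\cT = \cO_\Lambda$ of $\cU$ under $\Phi = \nu^{-1}[2d]$ is $2d$-Calabi--Yau and $(d+2)$-angulated with $\Sigma^d = [d]$, and $T = \Lambda$ is Oppermann--Thomas cluster tilting. We have $\Phi Y_i^u \cong Y_{i+2m+1}^u$, and the indecomposables of $\cT$ correspond to the indecomposable summands of the basic object $Y_0 \oplus \cdots \oplus Y_{2m}$.

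By \eqref{equ:Y}, we have $\Hom(Y_i,Y_j) = 0$ in $\Db(\Lambda)$ unless $j-i \in \{0,1\}$. Hence $\Gamma = \Lambda$, and $F$ sends each summand of the module $Y_0 \oplus \cdots \oplus Y_m$ to itself. Also, $Y_{m+1} \oplus \cdots \oplus Y_{2m} \cong \Lambda[d]$. Since $\Lambda$ has global dimension $d$, we get
\begin{equation}
\label{equ:SDelta}
  S(\Delta(U)) \cong U \quad \text{in } \Db(\Lambda), \quad \text{for } U \in \add(Y_0 \oplus \cdots \oplus Y_{2m}).
\end{equation}
For two such objects $U$ and $U'$, only $r=0$ and $r=-1$ can contribute to $\Ext^d_{\cT}(U,U') = \bigoplus_r \Hom(U,\Phi^r U'[d])$. So
\begin{equation}
\label{equ:ExtO}
  \Ext^d_{\cT}(U,U') \cong \Hom(U,U'[d]) \oplus \dual\Hom(U',U[d]).
\end{equation}
Finally, \eqref{equ:Y} gives
\begin{equation}
\label{equ:ExtD}
  \Hom(Y_i^u,Y_j^v[d]) \cong
  \begin{cases}
    \Hom(V_u,V_{-v}) & \text{if } i=j+m+1, \\
    \dual\Hom(V_{-v},V_u) & \text{if } i=j+m, \\
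    0 & \text{otherwise.}
  \end{cases}
\end{equation}

{\bf The object $X$. } Let $I$ be the set of $(i,u)$ with $0 \leqslant i \leqslant 2m$ and $1 \leqslant u \leqslant m$, with the exception of $(0,1)$. Set
\[
  X_P = \nu^{m+1}(P \otimes p_{-1} \otimes q)[-d], \qquad X_W = \nu^m(W' \otimes p_0 \otimes q).
\]
Then $X_P$ is a summand of $Y_0^1$, and $X_W$ is a summand of $Y_m^0$. We define
\[
  X = X_P \oplus X_W \oplus \bigoplus_{(i,u) \in I} Y_i^u.
\]
The equation $|P|+|W'| = |A|$ gives $|X| = m(2m+1)|A| = |\Lambda|$. Note that for $U_0 \in \add W$ and $U_1 \in \add A$, Serre duality gives
\begin{equation}
\label{equ:key}
  \Hom\big( \nu^i(U_0 \otimes p_0 \otimes q),\nu^{i+1}(U_1 \otimes p_{-1} \otimes q) \big) \cong \dual\Hom_A(U_1,U_0).
\end{equation}

\begin{Lemma}
\label{lem:selfperp}
$X$ is $d$-self-perpendicular in $\cT$.
\end{Lemma}

\begin{proof}
To see that $X$ is $d$-rigid, it is enough by \eqref{equ:ExtO} to show $\Hom(X,X[d]) = 0$. Consider \eqref{equ:ExtD} for indices which occur in $X$. Then $u,v \geqslant 0$, so the space is zero unless $u+v \leqslant 1$. If $u=v=0$, then $i=j=m$ and it is zero. If $(u,v) = (1,0)$, then $j=m$, and only $i=2m$ can contribute; it gives $\dual\Hom(V_0,V_1) = 0$. If $(u,v) = (0,1)$, then $i=m$, and only $j=0$ can contribute. By \eqref{equ:key}, it gives $\Hom(X_W,X_P[d]) \cong \dual\Hom_A(P,W') = 0$.

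The dimension vectors of the indecomposable summands of $W$ are linearly independent. Those of $W'$ are supported on the $|A|-|P| = |W'|$ vertices which do not belong to $P$. This has two consequences.
\begin{enumerate}[label=(\alph*)]
\item An indecomposable $U_0 \in \add W$ with $\Hom_A(P,U_0) = 0$ is in $\add W'$.
\item An indecomposable $U_1 \in \add A$ with $\Hom_A(U_1,W') = 0$ is in $\add P$.
\end{enumerate}

Now let $U$ be an indecomposable summand of $Y_i^u$, with $0 \leqslant i \leqslant 2m$, and suppose $\Ext^d_{\cT}(X,U) = 0$. Then also $\Ext^d_{\cT}(U,X) = 0$. We show $U \in \add X$.

Suppose $u<0$. The objects $\Sigma^{d}U$ and $\Sigma^{-d}U$ are summands of $Y_{i+m+1}^{-u}$ and $Y_{i-m-1}^{-u}$. The lower indices are different modulo $2m+1$, so one of the two objects is in $\add X$ in $\cT$. This is impossible, because $\Ext^d_{\cT}(\Sigma^d U,U)$ and $\Ext^d_{\cT}(U,\Sigma^{-d}U)$ are non-zero.

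Suppose $u=0$, so $U = \nu^i(U_0 \otimes p_0 \otimes q)$ with $U_0 \in \add W$. We have $Y_{i-m}^1[d] \cong Y_{i+1}^{-1}$, so \eqref{equ:key} gives $\Ext^d_{\cT}(U,Y_{i-m}^1) \neq 0$. Hence $Y_{i-m}^1$ is not in $\add X$ in $\cT$, which forces $i=m$. Then $\Ext^d_{\cT}(U,X_P) = 0$ gives $\Hom_A(P,U_0) = 0$, and (a) gives $U \in \add X_W$.

Suppose $u>0$. We may assume $(i,u) = (0,1)$, so $U = \nu^{m+1}(U_1 \otimes p_{-1} \otimes q)[-d]$ with $U_1 \in \add A$. Then $\Ext^d_{\cT}(X_W,U) = 0$ gives $\Hom_A(U_1,W') = 0$, and (b) gives $U \in \add X_P$.
\end{proof}

\begin{Lemma}
\label{lem:notsilting}
$X$ does not generate $\Db(\Lambda)$.
\end{Lemma}

\begin{proof}
Set $y_i^u = \nu^i(p_u \otimes q)$ in $\Db(kQ \otimes H)$. These objects satisfy \eqref{equ:Y} with $p_u$ in place of $V_u$ and $2m-1$ in place of $d$. Let $(i,u),(j,v) \in I$. If $j-i$ is congruent to $0$ or $1$ modulo $m+1$ but is not $0$ or $1$, then $y_j^v$ is a shift of $y_i^{-v}$ or $y_{i+1}^{-v}$. In that case $\RHom(y_i^u,y_j^v) = 0$, because $u+v \geqslant 2$. So $\RHom(y_i^u,y_j^v) = 0$ unless $j-i \in \{0,1\}$.

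Hence the $y_i^u$ with $(i,u) \in I$ form an exceptional sequence when ordered by $i$, with odd $u$ before even $u$. Its length is one less than $|kQ \otimes H| = m(2m+1)$. So there is $z \neq 0$ with $\RHom(z,y_i^u) = 0$ for all $(i,u) \in I$.

Consider the non-zero object $Z = \nu^m N \otimes z$. The choice of $z$ gives $\RHom(Z,Y_i^u) = 0$ for $(i,u) \in I$. The complexes $\RHom(Z,X_W)$ and $\RHom(Z,X_P)$ have the respective tensor factors
\[
  \RHom(N,W') = 0 \quad \text{and} \quad \RHom(N,\nu P) \cong \dual\RHom(P,N) = 0.
\]
Thus $\RHom(Z,X) = 0$, so $Z \notin \thick X$.
\end{proof}

\begin{proof}[Proof of Theorem C]
We have $|X| = |\Lambda|$, and $X$ is $d$-self-perpendicular by Lemma \ref{lem:selfperp}. By Theorem \ref{thm:JJ}(ii), the pair $\Delta(X)$ is maximal $\tau_d$-rigid, and it has $|\Lambda|$ summands. By \eqref{equ:SDelta} and Lemma \ref{lem:notsilting}, the complex $S(\Delta(X))$ is not silting. So $X$ is not Oppermann--Thomas cluster tilting by Theorem B.
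\end{proof}

\begin{thebibliography}{99}

\bibitem{AIR} T.\ Adachi, O.\ Iyama, and I.\ Reiten, {\it $\tau$-tilting theory}, Compos.\ Math.\ {\bf 150} (2014), 415--452.

\bibitem{AI} T.\ Aihara and O.\ Iyama, {\it Silting mutation in triangulated categories}, J.\ London Math.\ Soc.\ (2) {\bf 85} (2012), 633--668.

\bibitem{AHJKPT} J.\ August, J.\ Haugland, K.\ M.\ Jacobsen, S.\ Kvamme, Y.\ Palu, and H.\ Treffinger, {\it Higher torsion classes, $\tau_d$-tilting theory and silting complexes}, arXiv:2602.03659.

\bibitem{CIM} A.\ Chan, O.\ Iyama, and R.\ Marczinzik, {\it Fractionally Calabi--Yau algebras and cluster tilting}, preprint.

\bibitem{CT} W.\ Chang and Q.\ Tang, {\it Tilting completion and full-rank self-orthogonal modules}, arXiv:2608.20722.

\bibitem{GKO} C.\ Geiss, B.\ Keller, and S.\ Oppermann, {\it $n$-angulated categories}, J.\ Reine Angew.\ Math.\ {\bf 675} (2013), 101--120.

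\bibitem{GW} M.\ Gorsky and N.\ J.\ Williams, {\it Relations between categorifications of higher-dimensional type $A$ cluster combinatorics}, arXiv:2605.27263.

\bibitem{HI} M.\ Herschend and O.\ Iyama, {\it $n$-representation-finite algebras and twisted fractionally Calabi--Yau algebras}, Bull.\ London Math.\ Soc.\ {\bf 43} (2011), 449--466.

\bibitem{HIMO} M.\ Herschend, O.\ Iyama, H.\ Minamoto, and S.\ Oppermann, {\it Representation theory of Geigle--Lenzing complete intersections}, Mem.\ Amer.\ Math.\ Soc.\ {\bf 285} (2023), no.\ 1412.

\bibitem{IO} O.\ Iyama and S.\ Oppermann, {\it Stable categories of higher preprojective algebras}, Adv.\ Math.\ {\bf 244} (2013), 23--68.

\bibitem{JJ1} K.\ M.\ Jacobsen and P.\ J\o rgensen, {\it $d$-abelian quotients of $(d+2)$-angulated categories}, J.\ Algebra {\bf 521} (2019), 114--136.

\bibitem{JJ2} K.\ M.\ Jacobsen and P.\ J\o rgensen, {\it Maximal $\tau_d$-rigid pairs}, J.\ Algebra {\bf 546} (2020), 119--134, arXiv:1812.04871.

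\bibitem{Kalck} M.\ Kalck, {\it A finite dimensional algebra with a phantom (a corollary of an example by J.\ Krah)}, arXiv:2304.08417.

\bibitem{Krah} J.\ Krah, {\it A phantom on a rational surface}, Invent.\ Math.\ {\bf 235} (2024), 1009--1018.

\bibitem{LO} B.\ Lerner and S.\ Oppermann, {\it A recollement approach to Geigle--Lenzing weighted projective varieties}, Nagoya Math.\ J.\ {\bf 226} (2017), 71--105.

\bibitem{MM} L.\ Mart\'{\i}nez and O.\ Mendoza, {\it $n$-term silting complexes in $\mathsf{K}^b(\mathrm{proj}(\Lambda))$}, arXiv:2206.11755.

\bibitem{Miy} Y.\ Miyashita, {\it Tilting modules of finite projective dimension}, Math.\ Z.\ {\bf 193} (1986), 113--146.

\bibitem{OT} S.\ Oppermann and H.\ Thomas, {\it Higher-dimensional cluster combinatorics and representation theory}, J.\ Eur.\ Math.\ Soc.\ {\bf 14} (2012), 1679--1737.

\bibitem{Orlov} D.\ O.\ Orlov, {\it Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Russian Acad.\ Sci.\ Izv.\ Math.\ {\bf 41} (1993), 133--141.

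\bibitem{RV} E.\ S.\ Rundsveen and L.\ Vaso, {\it $\tau_d$-tilting theory for linear Nakayama algebras}, arXiv:2410.19505.

\bibitem{ZZZ} Z.\ Zhang, Y.\ Zhou, and B.\ Zhu, {\it From $(n+1)$-term subcategories to $(n+1)$-term complexes}, arXiv:2607.06960.

\bibitem{ZZ} P.\ Zhou and B.\ Zhu, {\it Support $\tau_n$-tilting pairs}, arXiv:2006.07866.

\end{thebibliography}

\end{document}
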